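# Deterministic fabrication of single ¹⁵NV centers by feedback-controlled ion implantation in a logarithmic number of cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

A deterministic ion source fixes the number of implanted nitrogen atoms, but not the number of nitrogen vacancy (NV) centers. The conversion efficiency reported for a Paul trap implanter is 0.6%. This theoretical paper gives a feedback rule which brings an unfinished site to exactly one center with probability at least $1/e$ per annealing cycle, whenever the mean count can be tuned to one. The guarantee holds for any independent-atom kinetics, including delayed conversion of dark nitrogen and the return of erased centers. Eleven cycles give a site yield above 99%, whereas adding ions alone at 0.6% efficiency provably needs more than 150. In a vacancy capture model, a counted source reaches the same rate even if centers cannot be erased. If half of the atoms can convert, the cycle number is asymptotically within a factor 1.52 of optimal. The results are theorems about stated models. No experiment or simulation is reported.

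## 1 Introduction

### 1.1 Motivation

Single NV centers in diamond can be read out optically [1] and entangled through their dipolar interaction [2]. Sensor arrays, network nodes and processors need exactly one center at each of many predefined sites. An array of $M$ sites tolerates a site error of only about $1/M$, so the cost of reducing this error determines whether a fabrication method scales.

Groot-Berning *et al.* [3] implanted counted, laser-cooled $^{15}\mathrm N_2^+$ ions with a lateral resolution of 121(35) nm. They found six centers on a pattern of 25 sites, a conversion efficiency of 0.6%, and identified this yield as the obstacle to deterministic fabrication. Donor doping can raise the efficiency to 75% [4]. Extra vacancies can be supplied by co-implantation [5] or by a focused electron beam [6].

The highest site yields come from optical feedback. Repeated weak implantation gave single defects at 9 of 13 sites in silicon carbide [7]. Laser writing with continuous monitoring gave single NVs at 24 of 25 sites [8]. That work also destroyed centers and selected their orientation. It relies on native nitrogen, and in pure diamond its positioning accuracy is about 250 nm [9]. In silicon, emitters have been written and erased [10], and a recent review outlines a loop which activates empty sites and removes excess emitters [11].

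Writing and erasing under feedback is therefore an existing idea, and it obviously converges geometrically if every attempt starts afresh. In diamond the attempts do not start afresh. Unconverted nitrogen accumulates unseen, and a treatment meant to remove one center may activate several others. It is also uncertain whether a useful erasure rate exists. I know of no convergence guarantee which covers either difficulty.

This paper treats both. Section 2 shows that hidden nitrogen cannot push the success probability per cycle below $1/e$ if the mean count is tuned correctly. Section 3 shows that a counted source makes erasure dispensable. Section 4 proves lower bounds, among them an error of about $2/R$ after $R$ cycles for every dose schedule that only adds centers from a Poissonian source.

## 2 Model and Feedback Procedure

One cycle consists of an action at each site, a common anneal and an optical inspection. An action $u$ may include implantation, irradiation or laser treatment. The assumptions are as follows.

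**(A1) Independent atoms.** A site starts empty. Each nitrogen atom occupies one of finitely many states. An action adds finitely many atoms, drawn independently from distributions $\pi_{u,1},\pi_{u,2},\dots$ over these states. All atoms then change state independently according to a stochastic matrix $P_u$.

**(A2) Counting.** One state, $B$, is the bright NV center. All others are dark. The inspection returns the number $K$ of atoms in $B$.

**(A3) Addressing.** Actions are chosen separately for each site. A site showing the target count $n\ge1$ is left idle. Whatever its history, its count changes in the next cycle with probability at most $\xi$.

The dark states and the matrices $P_u$ are arbitrary. They may describe substitutional, interstitial or passivated nitrogen, reversible reactions, and different yields for fresh and old atoms. A molecular ion adds two atoms. The parameter $\xi$ accounts for cross-talk and repeated heating.

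Let $N_i$ be the number of atoms in state $i$, and let $\mathcal H$ be the record of past actions and counts. Everything known about the site is contained in the polynomial

$$F(x)=\mathbb E\Big[\prod_i x_i^{N_i}\,\Big|\,\mathcal H\Big],$$

which initially equals 1. An action $u$ transforms it into

$$G(x)=F(P_ux)\prod_j \big(\pi_{u,j}\cdot P_ux\big). \tag{1}$$

Observing $K=k$ then gives

$$F_{\rm new}(x)\propto x_B^k\,\big[\partial_{x_B}^kG\big]_{x_B=0}. \tag{2}$$

The predicted mean count is $\mu(u)=\partial_{x_B}G(1,\dots,1)$. The feedback rule is: **at every site whose count differs from $n$, choose an action with $\mu(u)=n$.** Such an action exists whenever a continuous family of actions joins one with $\mu\ge n$ to one with $\mu\le n$.

A correct mean does not by itself ensure success, since a count with mean one could always be zero or two. The following two lemmas exclude this. Call a polynomial *stable* if it has no zero with all variables in the open upper half-plane. Its use in probability was developed in [12], and Liggett and Vandenberg-Rodes showed that independent Markov motion preserves stability [13]. The observation needed here is that stability also survives the measurement (2), and hence the entire feedback loop.

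**Lemma 1.** *After any record of positive probability and for any action, the generating polynomial $p(z)=\mathbb E[z^K|\mathcal H]$ of the next count has only real zeros.*

*Proof.* The constant 1 is stable. Suppose $F$ is stable. Each component of $P_ux$, and each factor $\pi_{u,j}\cdot P_ux$, is a convex combination of the $x_i$. It therefore lies in the upper half-plane when all $x_i$ do, so $G$ is stable.

Differentiating a stable polynomial, or fixing one variable at a real value, gives a stable polynomial or zero [14, Lemma 2.4]. The polynomial (2) is nonzero because the observed count has positive probability. Thus $F_{\rm new}$ is stable, and by induction so is every $G$.

Setting the dark variables in $G$ to 1 gives $p$, which is nonzero since $p(1)=1$. A stable polynomial in one variable with real coefficients has only real zeros. ∎

The second lemma is a form of Gurvits' coefficient inequality [15]. A proof is included for completeness.

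**Lemma 2.** *Let $p(z)=\sum_k a_kz^k$ be a probability generating polynomial with only real zeros and mean $\mu$. If $|\mu-n|\le\delta<1$, then*

$$a_n\ge(1-\delta)\,c_n,\qquad c_n=\frac{n^ne^{-n}}{n!}.$$

*Proof.* All zeros are nonpositive, so the indices with $a_k>0$ form an interval. This interval contains $n$ because $|\mu-n|<1$. By Newton's inequalities the sequence $k!\,a_k$ is log-concave. Hence there is $t>0$ with $k!\,a_k\le n!\,a_nt^{k-n}$ for all $k$. Summation gives $p(z)\le n!\,a_nt^{-n}e^{tz}$ for $z>0$. At $z=n/t$ this reads

$$p(z)\le a_nz^n/c_n .$$

The piecewise linear interpolation of $k\mapsto z^k$ is convex. With $d=|\mu-n|$, Jensen's inequality gives

$$p(z)\ge(1-d)z^n+d\,z^{n\pm1}\ge(1-\delta)z^n,$$

where the sign is that of $\mu-n$. The two estimates prove the claim. ∎

Let $f_R$ be the probability that the count differs from the target after $R$ cycles.

**Theorem 1.** *Assume (A1)–(A3). Suppose that at every unfinished site the chosen action has true conditional mean within $\delta<1$ of $n$. Then*

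$$f_R\le(1-c)^R+\frac{\xi}{c},\qquad c=(1-\delta)c_n. \tag{3}$$

*For single centers and $\delta=\xi=0$, this gives $f_R\le(1-1/e)^R$, and a site is finished after at most $e$ cycles on average.*

*Proof.* By the lemmas, an unfinished site reaches the target with conditional probability at least $c$ after every record. With (A3), $f_r\le(1-c)f_{r-1}+\xi$. Iteration from $f_0=1$ gives (3). The mean time to the first success is at most $\sum_{r\ge0}(1-c)^r=1/c$. ∎

Neither the conversion efficiency nor the amount of hidden nitrogen appears in (3). Calibration enters only through $\delta$, so a 20% error in the predicted mean lowers the guaranteed rate by 20%. Pairs and triples are covered with $c_2>0.27$ and $c_3>0.22$.

As the simplest example, take the efficiency of [3] to be independent of dose and ignore delayed conversion. An empty site receives 83 molecules, giving $\mu=0.996$. A site with $k\ge2$ centers receives an erasing treatment with survival probability $1/k$. For $\xi=0$, equation (3) gives $f_{11}<0.7\%$. If the treatments also activate old nitrogen, (1) and (2) supply the corrected doses, and the bound is unchanged at equal $\delta$.

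## 3 Implantation and Vacancy Exposure

Theorem 1 requires a way to lower the mean count at an overfilled site. A counted source removes this requirement when vacancies are supplied separately from the nitrogen. From here on $n=1$ and $\xi=0$.

Consider the capture sequence

$$\mathrm N\ \xrightarrow{\ 1\ }\ \mathrm{NV}\ \xrightarrow{\ \beta\ }\ \text{dark complex}. \tag{4}$$

An implanted atom is *viable*, meaning that it starts in state N, with probability $s$. Otherwise it stays dark forever. Atoms still in state N are called *live*.

If $C(t)$ is the local vacancy concentration and $k_1,k_2$ are the two capture coefficients, the exposure is $\tau=k_1\int C\,dt$, and $\beta=k_2/k_1$. The rates in (4) are per unit exposure. The model assumes that $\tau$ can be chosen freely, is uniform across the implanted spot and is unaffected by the few nitrogen atoms present. The small exposure from the nitrogen's own collision cascade is neglected.

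A live atom is bright after exposure $\tau$ with probability

$$b(\tau)=\int_0^\tau e^{-t}e^{-\beta(\tau-t)}\,dt .$$

With $\gamma=\max(1,\beta)$, bounding the integrand gives

$$b(\tau)\ge e^{-\beta\tau}(1-e^{-\tau}),\qquad b(\tau)\ge\tau e^{-\gamma\tau}. \tag{5}$$

If $\beta$ is small, one atom can be exposed almost to saturation without losing its center. Otherwise the vacancies themselves serve as the eraser. Together these cases cover every value of $\beta$.

**Theorem 2.** *Let $s\ge1/2$ and $\beta\ge0$ be known, and choose $T\ge3$. With a source of single nitrogen atoms there is a protocol for (4) with*

$$f_R\le(1-1/e)^R+1.4\,e^{-T}. \tag{6}$$

*Per site, the mean number of implanted atoms is at most $e\lceil2e\gamma\rceil$, and the mean total exposure is at most $42\,T$.*

*Proof.* **Weak loss, $\beta\le1/(4T)$.** In each cycle implant one atom and apply exposure $T$. Stop at the first nonzero count.

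By (5), $b(T)\ge e^{-1/4}(1-e^{-3})>0.74$. The fresh atom is thus bright with probability $sb(T)>1/e$, independently of the past. The site is still dark after $R$ cycles with probability at most $(1-1/e)^R$. The mean number of cycles, and of atoms, is at most $1/(sb(T))<e$. The mean exposure is below $eT$.

A final count of two or more must include an atom from an earlier cycle. That atom was dark at the end of its own cycle and converted later, so it was still live then. Each fresh atom remains live through its own cycle with probability $se^{-T}$, independently of the decision to implant it. The expected number of such atoms is at most

$$\frac{se^{-T}}{sb(T)}<1.4\,e^{-T}.$$

Adding the two failure probabilities gives (6).

**Appreciable loss, $\beta>1/(4T)$.** Let $k$ be the present count and $\ell$ the conditional mean number of live atoms, obtained from (1) and (2). Adding $m$ atoms and applying exposure $\tau$ gives

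$$\mu(m,\tau)=ke^{-\beta\tau}+(\ell+ms)\,b(\tau).$$

If $k=0$, take the smallest $m\ge0$ with $\mu(m,1/\gamma)\ge1$. By (5), $b(1/\gamma)\ge1/(e\gamma)$, so $m\le m_0=\lceil e\gamma/s\rceil$. Since $\mu(m,0)=0$, some $\tau\le1/\gamma$ gives $\mu=1$.

If $k\ge2$, take $m=0$. The mean starts at $k$ and tends to zero, so there is a first $\tau$ at which it equals one.

Theorem 1 now gives $f_R\le(1-1/e)^R$. On average there are at most $e$ cycles and at most $em_0\le e\lceil2e\gamma\rceil$ atoms.

It remains to bound the exposure. Cycles with $k=0$ contribute at most $e$ on average. In a cycle with $k\ge2$, the conditional mean number of destroyed centers is

$$\beta\int_0^\tau\mu(0,t)\,dt\ge\beta\tau ,$$

because $\mu\ge1$ up to the first crossing. Each viable atom is destroyed at most once, and the mean number of viable atoms is at most $sem_0\le e(e+1)\gamma$. Since $\gamma/\beta\le4T$, the mean total exposure is at most $e+4e(e+1)T<42\,T$. ∎

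Thus a site error $\varepsilon$ costs $O(\log(1/\varepsilon))$ cycles and mean exposure, uniformly in $\beta$. For $s<1/2$ the same proof gives (6) with $1/e$ replaced by $\min(1/e,\,0.74s)$.

For $\beta\le1$, a site receives at most $6e\approx16.3$ atoms on average. At 99% site yield this is a conversion efficiency above 6%, and above 36% in the weak-loss case. The efficiency of [3] corresponds to about 170 atoms per center.

The error bound in the second case also holds for $\mathrm N_2^+$, since $m$ may be rounded up to an even number. The first case needs one nitrogen atom per ion, for instance $^{15}\mathrm N^+$ or $^{15}\mathrm{NO}^+$.

## 4 Characterization of Yield and Placement

The first bound shows that the logarithmic number of cycles is necessary.

**Theorem 3.** *Every protocol for (4) has $f_R\ge\min(1/2,\,1-s)^R$.*

*Proof.* Reveal to the controller which atoms were bright at each inspection. Every protocol based on counts remains admissible. Given this finer record the atoms are independent, because its likelihood factorizes over atoms.

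Suppose the present count is $k\ne1$. The next count is a sum of independent Bernoulli variables with parameters $p_i$. The $k$ bright atoms share one parameter $p$. Every other atom has $p_i\le s$, since it is either known to be destroyed, or new, or has never been seen bright. The last observation can only lower its probability of being viable. There are three cases.

- If all $p_i\le1/2$, then $\Pr(K=1)\le\Pr(K\text{ odd})=\tfrac12[1-\prod_i(1-2p_i)]\le\tfrac12$.
- If a dark or new atom has $p_i>1/2$, conditioning on all other atoms gives $\Pr(K=1)\le p_i\le s$.
- Otherwise $k\ge2$ and $p>1/2$. Conditioning on all but two bright atoms gives $\Pr(K=1)\le\max\{(1-p)^2,\,2p(1-p)\}\le\tfrac12$.

Each cycle therefore fails with conditional probability at least $\min(1/2,1-s)$. ∎

At $s=1/2$ every protocol needs at least $\log_2(1/\varepsilon)$ cycles. Theorem 2 exceeds this asymptotically by the factor $\ln2/|\ln(1-1/e)|<1.52$.

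Next consider implanting until light appears, as in [7]. Call the process *add-only* if each atom converts with probability $\eta$ in its own cycle or never, and centers are never removed.

**Theorem 4.** *Every add-only dose schedule with counted atoms satisfies*

$$1-f_R\le\kappa\left[1-\frac{2}{R+2+\frac13\ln(R+1)}\right],\qquad \kappa=\frac{\eta}{(1-\eta)\,|\ln(1-\eta)|}. \tag{7}$$

*For a Poissonian source, (7) holds with $\kappa=1$. It then also holds for (4) with $\beta=0$ and arbitrary exposures.*

*Proof.* Let $V_R$ be the best success probability for an empty site with $R$ cycles left, so $V_0=0$. With $q=1-\eta$ and $\lambda=m|\ln q|$,

$$V_R=\max_m\big[m\eta q^{m-1}+q^mV_{R-1}\big]\le\max_{\lambda\ge0}e^{-\lambda}(\kappa\lambda+V_{R-1}).$$

For a Poissonian source, only the schedule along the all-dark record matters. The numbers of atoms which first become bright in successive cycles of this schedule are independent Poisson variables. The same recursion follows with $\kappa=1$ in both models.

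For $0\le W\le1$, the maximum of $e^{-\lambda}(\lambda+W)$ is $e^{W-1}$. Induction gives $V_R\le\kappa(1-g_R)$, where $g_0=1$ and $g_{r+1}=1-e^{-g_r}$. Now $1/g_{r+1}=\tfrac12+\tfrac12\coth(g_r/2)$, and $1/x\le\coth x\le1/x+x/3$. Hence

$$\frac12\le\frac1{g_{r+1}}-\frac1{g_r}\le\frac12+\frac{g_r}{12}.$$

The left inequality gives $g_r\le2/(r+2)$. Inserting this on the right and summing gives $1/g_R\le1+R/2+\tfrac16\ln(R+1)$, which proves (7). ∎

The counted source is therefore essential to Theorem 2. At $\beta=0$ a Poissonian source needs of order $1/\varepsilon$ cycles, however many vacancies are supplied.

**Table 1.** Cycles needed for a site error $\varepsilon$, evaluated from the bounds above with $\delta=\xi=0$.

| | $\varepsilon=10^{-2}$ | $10^{-3}$ | $10^{-4}$ |
|---|---|---|---|
| Add-only, Poissonian source (necessary) | > 190 | > 1990 | > 19 990 |
| Add-only, counted source, $\eta=0.6\%$ (necessary) | > 150 | > 490 | > 630 |
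| **Theorem 1 (sufficient)** | **11** | **16** | **21** |
| **Theorem 2, any $\beta$ (sufficient)** | **11** ($T=6$) | **17** ($T=8$) | **21** ($T=11$) |
| Any protocol for (4), $s=1/2$ (necessary) | 7 | 10 | 14 |

By a union bound, 31 cycles under Theorem 1 complete all sites of a $10^4$-site array with probability above 99%. Add-only Poissonian implantation of independent sites needs about two million cycles. The gain concerns low efficiency or delayed conversion. If the efficiency is already 75% and leftover atoms stay dark, plain repetition with single atoms gives $f_R=4^{-R}$.

Erasure also permits placement finer than the beam, without an aperture.

**Corollary.** *In model (4) with $\beta>0$, suppose that each atom lands in an acceptance region with probability $w$, independently of the other atoms and of the kinetics. Suppose a single center can be located exactly. Then one accepted center, and no other, is obtained in fewer than $3.83/w$ cycles on average.*

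*Proof.* Run the second protocol of Theorem 2, which is defined for every $\beta>0$, until the count is one. This takes at most $e$ cycles on average after any record, since positions carry no information about the kinetics.

If the center is rejected, apply exposures with $\mu\le0.1$ until the count is zero, and then resume. By Markov's inequality this takes at most $1/0.9$ cycles on average. A destroyed center never returns, so each attempt examines a new atom and succeeds with probability $w$. The mean total is at most $(e+1/0.9)/w<3.83/w$. ∎

For a round Gaussian spot and an acceptance radius $\rho$, one has $w=1-e^{-\rho^2/2\sigma^2}$. The accepted density decreases with radius, so its standard deviation per axis is below the value $\rho/2$ of a uniform disc. With $\sigma=121$ nm, a precision of 50 nm takes fewer than 14 cycles on average, and 30 nm takes fewer than 34. The bound on the nitrogen dose grows by $1/w$.

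## 5 Perspectives

Within these models, a low conversion efficiency does not limit the site yield, and the number of cycles grows only logarithmically with the array size. The yields derived here exceed the 24 of 25 sites measured in [8], but they are predictions. Three experimental questions remain.

The first is the actuator. Theorem 1 accepts any adjustable local eraser compatible with (A1)–(A3). Laser-induced destruction of single NVs [8] and electron-beam quenching of nanodiamond fluorescence [16] have been observed, but neither has been shown to meet these assumptions. Theorem 2 needs exposures of order one to ten or more, which is demanding. The 280 nm pillars of [6] contain about $10^3$ nitrogen atoms and gave about six centers at the highest dose, so their mean exposure was below $10^{-2}$. Vacancy clustering also competes with capture [17]. Burying the nitrogen by overgrowth and irradiating at annealing temperature are plausible remedies. If one anneal supplies at most $\tau_{\max}$, exposures can be split, and the mean number of anneals per site is at most $e+42T/\tau_{\max}$.

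The second is the validity of the kinetics. The 75% yield of [4] shows that $s>1/2$ is possible, but $s$ and $\beta$ must be measured for the conditions of [3]. The single bright state in (A2) is a real restriction. Suppose two atoms with different kinetics are equally likely to be the only bright one, and the next action preserves the first while toggling the second. The count is then zero or two although its mean is one. The treatment should therefore be uniform over a spot and negligible at its neighbors. This suits the 2 µm pitch of [3], whereas lattices at 20 nm pitch are not covered.

The third is the quality of the centers. The theorems control their number and make no claim about charge state or coherence time. Theorem 2 reduces the implanted nitrogen per center about tenfold or more for $\beta\le1$, but irradiation adds defects of its own. A first test would implant one nitrogen atom per site and record the bright fraction $s\,b(\tau)$ against irradiation dose, together with the Hahn echo time.

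## References

[1] A. Gruber *et al.*, Science **276**, 2012 (1997).

[2] F. Dolde *et al.*, Nat. Phys. **9**, 139 (2013).

[3] K. Groot-Berning, G. Jacob, C. Osterkamp, F. Jelezko and F. Schmidt-Kaler, arXiv:2101.01979 (2021).

[4] T. Lühmann, R. John, R. Wunderlich, J. Meijer and S. Pezzagna, Nat. Commun. **10**, 4956 (2019).

[5] B. Naydenov *et al.*, Appl. Phys. Lett. **96**, 163108 (2010).

[6] S. Kim *et al.*, arXiv:2502.01198 (2025).

[7] V. Chandrasekaran *et al.*, Adv. Sci. **10**, 2300190 (2023).

[8] Y.-C. Chen *et al.*, Optica **6**, 662 (2019); arXiv:1807.04028.

[9] A. R. Kirkpatrick *et al.*, Mater. Quantum Technol. **5**, 041002 (2025).

[10] K. Jhuria *et al.*, Nat. Commun. **15**, 4497 (2024).

[11] K. Sandholzer *et al.*, arXiv:2603.02201 (2026).

[12] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[13] T. M. Liggett and A. Vandenberg-Rodes, arXiv:1009.4899 (2010).

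[14] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[15] L. Gurvits, Electron. J. Combin. **15**, R66 (2008). For general coefficients see also N. Anari and S. Oveis Gharan, arXiv:1702.02937 (2017).

[16] T. Zhang, J. Li and Z. Chu, arXiv:2609.17329 (2026).

[17] S. Santonocito *et al.*, New J. Phys. **26**, 013054 (2024).
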